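\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Metric Poissonian sequences of extremal energy and extremal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A strictly increasing sequence $(a_n)_n$ of positive integers has the metric pair correlation property if $(a_n\alpha)_n$ mod $1$ has Poissonian pair correlations for almost all $\alpha$. Aistleitner, Lachmann and Technau showed that this is compatible with additive energy $\gg N^3/(\log N)^{3/4+\varepsilon}$, and asked how much further one can go. We prove that the largest energy which such a sequence can sustain is $N^3\exp(-\Theta(\sqrt{\log\log N}))$. Our example has Poissonian correlations of all orders for almost all $\alpha$. It can moreover be made to satisfy $a_n\le n g(n)$ for large $n$, for any increasing $g$ with $\sum 1/(ng(n))<\infty$, and this condition is best possible. Conversely, if the energy stays above $N^3\exp(-c\sqrt{\log\log N})$, for a small absolute constant $c$, then the pair correlations are unbounded for almost all $\alpha$.
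\end{abstract}

\section{Introduction}

For a sequence $(x_n)_n$ of real numbers and $s\geq 0$, put
\[
R(s,N)=\frac1N\,\#\bigl\{1\le i\ne j\le N:\ \|x_i-x_j\|\le s/N\bigr\},
\]
where $\|x\|$ is the distance from $x$ to $\Z$. The pair correlations are called \emph{Poissonian} if $R(s,N)\to2s$ for every $s$. More generally, for $k\ge2$ and a box $\cB\subset\R^{k-1}$, let $NR_k(\cB,N)$ be the number of $k$-tuples of distinct indices $i_1,\dots,i_k\le N$ with
\[
(x_{i_2}-x_{i_1},\dots,x_{i_k}-x_{i_1})\in N^{-1}\cB+\Z^{k-1}.
\]
The sequence has \emph{Poissonian correlations of all orders} if $R_k(\cB,N)\to\operatorname{vol}\cB$ for all $k$ and $\cB$. In that case its normalised gaps are exponentially distributed \cite[Appendix A]{KR}.

These statistics entered number theory through the Berry--Tabor conjecture on the spectra of integrable systems. A strictly increasing sequence $(a_n)_n$ of positive integers has the \emph{metric pair correlation property} if $(a_n\alpha)_n$ has Poissonian pair correlations for almost all $\alpha$. Rudnick and Sarnak \cite{RS} proved this for $a_n=n^d$, $d\geq2$. Aistleitner, Larcher and Lewko \cite{ALL} related the property to the \emph{additive energy}
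\[
E(A)=\#\{(a,b,c,d)\in A^4:\ a+b=c+d\}
\]
of the truncations $A_N=\{a_1,\dots,a_N\}$, by showing that $E(A_N)\ll N^{3-\varepsilon}$ is sufficient. For energies closer to the trivial bound $N^3$, the following is known.
\begin{itemize}
\item The bound $E(A_N)\ll N^3/(\log N)^C$ is sufficient if $C$ is large, by Bloom and Walker \cite{BW}. An explicit $C$ is given in \cite{BM}.
\item The property fails for the primes \cite{Wa}, and for certain sequences whose energy is slightly below $N^3/\log N$, see \cite{LT,Ram}.
\item If $\limsup E(A_N)/N^3>0$, then the pair correlations are not Poissonian for any $\alpha$, by Larcher and Stockinger \cite{LS}.
\end{itemize}

Bloom, Chow, Gafni and Walker \cite{BCGW} asked whether, for regularly behaved energy, the property is equivalent to the convergence of $\sum E(A_N)/N^4$. Aistleitner, Lachmann and Technau \cite{ALT} answered in the negative: their main theorem gives a sequence with the metric pair correlation property and
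\[
E(A_N)\gg N^3/(\log N)^{3/4+\varepsilon}.
\]
We know of no larger energy in the literature. Their sequence grows like a tower function, and they asked whether an energy of $N^3/\log\log N$ is possible.

Our first theorem strengthens their result in three respects: the statistics, the energy, and the growth.

\begin{thm}\label{thm1}
Let $g:\N\to(0,\infty)$ be weakly increasing, with $\sum_n 1/(ng(n))<\infty$. There is a strictly increasing sequence $(a_n)_n$ of positive integers with the following properties.
\begin{itemize}
\item[(i)] For almost all $\alpha$, and also for every real quadratic irrational $\alpha$, the sequence $(a_n\alpha)_n$ has Poissonian correlations of all orders.
\item[(ii)] $E(A_N)\ge N^3\exp\bigl(-23\sqrt{\log\log N}\bigr)$ for all large $N$.
\item[(iii)] $a_n\le ng(n)$ for all large $n$.
\end{itemize}
\end{thm}

For instance, one can have $a_n\le n\log n\,(\log\log n)^{1+\varepsilon}$. The condition on $g$ cannot be weakened, even if one drops (ii) and asks only for pair correlations (Remark~\ref{rem:growth}). For comparison, the random sets of \cite[Theorem 1.5]{BCGW} have the metric pair correlation property with growth $n\log n\,(\log\log n)^{2+\varepsilon}$, but their energy is $o(N^3/\log N)$. Borda \cite{Bo} treats pair correlations of random sets for individual $\alpha$. He also describes a construction of Hauke which has Poissonian correlations of all orders for badly approximable $\alpha$, though not for almost all $\alpha$.

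Our second theorem shows that (ii) is optimal apart from the number $23$, even among sequences of arbitrary growth and even for pair correlations alone.

\begin{thm}\label{thm2}
There is an absolute constant $C>0$ with the following property. If $(a_n)_n$ is a strictly increasing sequence of positive integers and
\begin{equation}\label{eq:div}
\limsup_{X\to\infty}\frac1{\log\log X}\sum_{N\le X}\frac1N\exp\biggl(-C\Bigl(\log\frac{N^3}{E(A_N)}\Bigr)^2\biggr)=\infty,
\end{equation}
then for almost all $\alpha$ the sequence $(a_n\alpha)_n$ satisfies $\limsup_{N}R(s,N)=\infty$ for every $s>0$. In particular, with $c=(2C)^{-1/2}$, this conclusion holds whenever
\[
E(A_N)\gg N^3\exp\bigl(-c\sqrt{\log\log N}\bigr)
\]
for all $N$ in a set of positive upper logarithmic density.
\end{thm}

Thus the energy $N^3/\log\log N$ is impossible. Together, the theorems show that there is a critical constant $\kappa\in(0,23]$ for the condition $E(A_N)\gg N^3\exp(-t\sqrt{\log\log N})$.
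\begin{itemize}
\item If $t>\kappa$, some sequence satisfying it has the metric pair correlation property.
\item If $t<\kappa$, none has.
\end{itemize}
We have not determined $\kappa$, and the value $23$ is not optimised. We also do not know whether the factor $1/\log\log X$ can be removed from \eqref{eq:div}.

\section{Preliminaries}

\paragraph*{Notation.} We write $e(x)=e^{2\pi ix}$, and $\lambda$ for Lebesgue measure. For a finite set, $|B|$ is its cardinality and $nB$ its $n$-fold sumset. For a vector, $|m|$ is the maximum norm. We write $r_A(u)$ for the number of pairs $(a,a')\in A^2$ with $a-a'=u$. Convex bodies are compact, symmetric about $0$, and have non-empty interior. The Fej\'er kernel is
\[
F_M(x)=\sum_{|m|<M}(1-|m|/M)\,e(mx).
\]
It satisfies $0\le F_M\le M$, and $F_M(x)\ge 4M/\pi^2$ for $\|x\|\le1/(2M)$.

\subsection{Construction of the sequence}\label{sec:constr}

As in \cite{ALT}, a majority of the terms will produce the Poissonian statistics, while a structured minority carries the energy. For us the majority is a random set, as in \cite{BCGW,Bo}. The minority is drawn from smoothed Bohr sets of slowly growing rank. We first fix the density $1/G_j$ to be used on the block $I_j=[2^j,2^{j+1})\cap\Z$.

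\begin{lem}\label{lem:G}
There is a weakly increasing sequence $(G_j)_j$ of positive numbers such that $\sum_j1/G_j<\infty$, such that $G_i\sim G_j$ whenever $i\sim j\to\infty$, and such that for large $j$
\[
j\le G_j\le\gamma_j:=\min\bigl\{j(\log 2j)^2,\ \tfrac12 g(\lfloor2^{j/2}\rfloor)\bigr\}.
\]
\end{lem}

\begin{proof}
The $\gamma_j$ are weakly increasing, and $\sum1/\gamma_j<\infty$ by Cauchy condensation. Put
\[
\frac1{G_j}=\frac2{j(j+1)}\sum_{i\le j}\frac i{\gamma_i}.
\]
This is a weighted average of a weakly decreasing sequence, so $G_j$ is weakly increasing and $G_j\le\gamma_j$. Next, $\sum1/G_j=2\sum1/\gamma_i<\infty$, which by monotonicity gives $G_j/j\to\infty$. Finally, $G_j/(j(j+1))$ is decreasing, so $G_i\sim G_j$ for $i\sim j$.
\end{proof}

For $j\ge j_0$, with $j_0$ large, set
\[
N_j=2^j/G_j,\qquad d_j=\bigl\lceil\sqrt{\log G_j}\,\bigr\rceil,\qquad M_j=\bigl\lfloor G_j^{1/d_j}/4\bigr\rfloor,\qquad \eta_j=7^{-d_j}M_j^{-3}.
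\]
When $j$ is fixed we often omit it from the notation. Both $d$ and $M$ tend to infinity with $j$, so we may assume that
\begin{equation}\label{eq:par}
(4M)^d\le G\le(4.4M)^d,\qquad \log M\le\sqrt{\log G}\le d.
\end{equation}
Choose $\theta_j\in[0,1)^{d_j}$ uniformly at random, independently for different $j$, and put
\[
w_j(n)=\prod_{l=1}^{d}F_M(n\theta_{j,l})=\sum_{\substack{m\in\Z^d\\ |m|<M}}c(m)\,e(n\,m\cdot\theta_j),\qquad c(m)=\prod_{l=1}^d\Bigl(1-\frac{|m_l|}M\Bigr).
\]
Define $p_n=0$ for $n<2^{j_0}$, and
\[
p_n=\frac{1+\eta_jw_j(n)}{G_j}\qquad(n\in I_j,\ j\ge j_0).
\]
By \eqref{eq:par} we have $p_n\le1/G+4^{-d}$. Hence $p_n\le1$, and $p_n\to0$. Given the $\theta_j$, let $\cA$ contain each $n$ independently with probability $p_n$, and let $(a_n)_n$ enumerate $\cA$ in increasing order. We will show that this sequence almost surely satisfies Theorem~\ref{thm1}.

\subsection{The heuristic behind the square root}

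This subsection is motivation only. A Bohr set of rank $d$ with about $N$ elements has energy $e^{-O(d)}N^3$, and keeping a proportion $\eta$ of it costs a factor $\eta^4$. The retained points disturb the local statistics only if, after dilation by $\alpha$, the Bohr set is over-concentrated by a factor $1/\eta$ on short arcs. This requires a lattice of dimension about $d$ to be very degenerate, an event of probability $\eta^{\Theta(d)}$. There are about $\log N$ dyadic scales, so we need $d\log(1/\eta)\gg\log\log N$. Under this constraint the least possible order of $d+\log(1/\eta)$ is $\sqrt{\log\log N}$.

For the converse we must find such a degeneracy in an arbitrary set of energy $N^3/K$, with probability $\exp(-O((\log K)^2))$. Raghavan's bound in Freiman's theorem \cite{Ra} loses a factor $\log\log K$ in both the rank and the logarithm of the density, which is too much for us. However, we can afford a loss of $\exp(O((\log K)^2))$ in the \emph{size} of the progression. We use this room to keep the rank logarithmic and the density polynomial in $K$.

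\subsection{Quoted results, and organisation of the paper}

Besides textbook inequalities, we use the following theorems. Their implied constants are absolute.
\begin{itemize}
\item[(A)] (Henk \cite{He}.) A convex body in $\R^D$ with successive minima $\mu_1,\dots,\mu_D$ contains at most $2^{D-1}\prod_i\lfloor2/\mu_i+1\rfloor\le6^D\prod_{\mu_i\le1}\mu_i^{-1}$ points of $\Z^D$.
\item[(B)] (Balog--Szemer\'edi--Gowers, see \cite[Chapter 2]{TV}.) If $\Gamma$ is a finite subset of an abelian group and $E(\Gamma)\ge|\Gamma|^3/K$ with $K\ge2$, then some $B\subseteq\Gamma$ has $|B|\ge K^{-O(1)}|\Gamma|$ and $|B\pm B|\le K^{O(1)}|B|$.
\item[(C)] (Sanders \cite[Theorem 2.7]{Sa}.) Let $P$ be a finite non-empty subset of an abelian group with $|nP|\le n^k|P|$ for all $n\ge1$, where $k\geq2$. Then $P-P$ is contained in a set $H+\phi(\Z^D\cap Q)$ of cardinality at most $\exp(O(k\log^2k))|P|$. Here $H$ is a subgroup, $\phi$ is a homomorphism, $Q\subset\R^D$ is a convex body, and $D=O(k\log^2k)$.
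\item[(D)] (Gowers, Green, Manners and Tao \cite[Theorem 1.3]{GGMT}.) If $B\subset\Z^D$ is finite and $|B+B|\le K|B|$ with $K\ge2$, then some affine subspace of dimension $O(\log K)$ contains at least $K^{-O(1)}|B|$ elements of $B$.
\item[(E)] (Catlin's conjecture, proved by Koukoulopoulos and Maynard \cite[Theorem 2]{KM}.) Let $\psi:\N\to[0,1]$, and let $\varphi$ be Euler's function. If
\[
\Sigma(\psi):=\sum_{q\ge1}\varphi(q)\sup_{v:\,q\mid v}\frac{\psi(v)}v=\infty,
\]
then for almost all $\alpha$ there are infinitely many $v$ with $\|v\alpha\|\le\psi(v)$.
\end{itemize}

Section~\ref{sec:local} shows that the weights $p_n$ are evenly spread over short arcs, and Section~\ref{sec:pf1} deduces Theorem~\ref{thm1}. The rest of the paper is independent of these two sections. Section~\ref{sec:energy} treats a single set of large energy, Section~\ref{sec:scales} provides the tools for combining different scales, and Section~\ref{sec:pf2} proves Theorem~\ref{thm2}.

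\section{Analysing the distribution of the weights on short arcs}\label{sec:local}

Call $\alpha$ \emph{admissible} if for every $L\in\N$ and all $j\ge j(\alpha,L)$ we have
\begin{equation}\label{eq:adm}
\|q\alpha\|>L2^{-j}\qquad(1\le q\le LN_j).
\end{equation}
For given $j$ and $L$ this fails on a subset of $[0,1]$ of measure at most $2L^2/G_j$. By the Borel--Cantelli lemma, almost every $\alpha$ is admissible. So is every badly approximable $\alpha$, because $G_j\to\infty$. In this section an admissible $\alpha$ is fixed.

\begin{lem}\label{lem:Z}
Let $Z_j$ be the number of $(m,h,b)\in\Z^d\times\Z\times\Z$ with
\begin{equation}\label{eq:body}
|m|\le M,\qquad|h|\le N_j,\qquad|m\cdot\theta_j+h\alpha-b|\le2^{-j}.
\end{equation}
Almost surely, $Z_j\le5\cdot6^{d+2}M^3$ for all large $j$.
\end{lem}

\begin{proof}
Let $U\subset\R/\Z$ consist of the points within $2^{-j}$ of some $h\alpha$ with $|h|\le N_j$. Then $\lambda(U)\le6/G$. Let $\Pi$ be the maximum of $\prod_{m\in\mathcal M}M/|m|$ over all linearly independent, possibly empty, sets $\mathcal M$ of integer vectors with $|m|\le M$ and $m\cdot\theta_j\in U$.

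The inequalities \eqref{eq:body} define a convex body in $\R^{d+2}$. Let $\mu_1,\dots,\mu_k$ be those of its successive minima which are at most $1$, and let them be attained by linearly independent vectors $(m_i,h_i,b_i)$. For large $j$, \eqref{eq:adm} forces $m_i\ne0$. Hence $\mu_i\ge|m_i|/M\ge1/M$. After discarding at most two of the $m_i$, the others are linearly independent. So (A) gives
\[
Z_j\le6^{d+2}M^2\,\Pi.
\]

For linearly independent integer vectors $m$, the variables $m\cdot\theta_j$ mod $1$ are independent and uniform. Bounding the maximum in $\Pi^d$ by a sum, we get $\Ex\,\Pi^d\le\sum_{k\geq0}\sigma^k/k!=e^\sigma$, where
\[
\sigma=\lambda(U)\sum_{0<|m|\le M}\Bigl(\frac M{|m|}\Bigr)^d\le\frac{6M^d}G\sum_{t=1}^M\frac{2d(3t)^{d-1}}{t^d}\le4d(d+1)\Bigl(\frac34\Bigr)^d
\]
by \eqref{eq:par}. For large $j$ we have $\sigma\le1$, and so $\Pi>5M$ has probability at most $e(5M)^{-d}\le e/G_j$. This is summable, and the Borel--Cantelli lemma finishes the proof.
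\end{proof}

For the next two lemmas we fix $(\theta_j)_j$ satisfying the conclusion of Lemma~\ref{lem:Z}.

\begin{lem}\label{lem:bohr}
For large $j$ and every arc $J\subset\R/\Z$ with $\lambda(J)\le1/N_j$,
\[
\frac{\eta_j}{G_j}\sum_{n\in I_j,\ n\alpha\in J}w_j(n)\ll(6/7)^{d_j}.
\]
\end{lem}

\begin{proof}
Let $y$ be the centre of $J$, and put $H=\lfloor N_j\rfloor$ and $Y=2^{j+2}$. The function $\Phi(n)=\bigl(\frac{\sin(\pi n/Y)}{\pi n/Y}\bigr)^2$ is at least $4/\pi^2$ on $I_j$. By Poisson summation,
\[
\sum_{n\in\Z}\Phi(n)e(n\beta)=Y\max\{0,1-Y\|\beta\|\}.
\]
Since $w_j\ge0$, expanding $w_j$ and $F_H$ gives
\[
\sum_{n\in I_j,\ n\alpha\in J}w_j(n)\ll\frac1H\sum_{n\in\Z}\Phi(n)\,w_j(n)\,F_H(n\alpha-y)\le\frac YHZ_j\ll G_jZ_j.
\]
Now apply Lemma~\ref{lem:Z} and the definition of $\eta_j$.
\end{proof}

For $x\in I_j$ put $\nu(x)=x/G_j$ and $\rho=\lceil2\log_2j\rceil$, where $\log_2$ is the binary logarithm. Call a positive integer $n\le x$ \emph{early} if $n<2^{j-2\rho}$, and \emph{late} otherwise. There are at most $2^j/j^4=o(\nu(x))$ early integers.

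\begin{lem}\label{lem:local}
Fix $L\ge1$. As $x\to\infty$, uniformly over arcs $J$ with $\lambda(J)\le L/\nu(x)$, we have
\[
\sum_{n\text{ late},\ n\alpha\in J}p_n=\nu(x)\lambda(J)+o(1),
\]
and at most one early $n$ satisfies $n\alpha\in J$.
\end{lem}

\begin{proof}
Note that $\lambda(J)\le L/N_j$. The late integers lie in $O(\log j)$ blocks $I_i$, for all of which $G_i\sim G_j$ and $N_i\le2N_j$. By Lemma~\ref{lem:bohr}, the terms $\eta_iw_i(n)/G_i$ contribute
\[
\ll L(\log j)(6/7)^{\sqrt{\log(j/2)}}=o(1).
\]
For the first assertion it remains to show that $x\lambda(J)+o(G_j)$ late integers have $n\alpha\in J$.

Fix a large integer $L'$. Dirichlet's theorem gives coprime $b,q$ with $1\le q\le2^j/L'$ and $|q\alpha-b|\le L'2^{-j}$. By \eqref{eq:adm} we have $q>L'N_j$. As $|\alpha-b/q|\le q^{-2}$, any $q$ consecutive integers contain $q\lambda(J)+O(1)$ solutions of $n\alpha\in J$. The late integers form an interval of length $(1+o(1))x$. Hence the number of late solutions is
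\[
(1+o(1))x\lambda(J)+O\bigl(2^j/q+q\lambda(J)+1\bigr)=x\lambda(J)+o(G_j)+O(LG_j/L').
\]
Since $L'$ is arbitrary, the first assertion follows.

The positive difference $q$ of two early integers satisfies $q<2^{j-2\rho}\le N_{j-\rho}$. Applying \eqref{eq:adm} at level $j-\rho$ gives $\|q\alpha\|>j^22^{-j}>L/N_j$ for large $j$. This proves the second assertion.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:pf1}

\paragraph*{Correlations.} Fix an admissible $\alpha$, and condition on $(\theta_j)_j$ as above. Fix $k\ge2$ and a box $\cB$; implied constants may depend on both. Let $T_\cB(x)$ count the $k$-tuples of distinct $n_1,\dots,n_k\in\cA\cap[1,x]$ with
\[
\bigl((n_2-n_1)\alpha,\dots,(n_k-n_1)\alpha\bigr)\in\nu(x)^{-1}\cB+\Z^{k-1}.
\]
Give the point $n\alpha$ the mass $p_n$, for $n\le x$. By Lemma~\ref{lem:local}, every arc of length $O(1/\nu(x))$ has mass $O(1)$. Dividing the circle into $\lfloor\nu(x)\rfloor$ equal arcs, we also see that the late integers have total mass $(1+o(1))\nu(x)$.

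Consequently, tuples containing an early integer contribute $o(\nu(x))$ to $\Ex\,T_\cB(x)$. For tuples of late integers, dropping distinctness changes the sum of $p_{n_1}\cdots p_{n_k}$ by $o(\nu(x))$, because $p_n\to0$. Summing over $n_2,\dots,n_k$ by Lemma~\ref{lem:local}, and then over $n_1$, we obtain
\[
\Ex\,T_\cB(x)=(\operatorname{vol}\cB+o(1))\,\nu(x).
\]
Two tuples contribute to the variance only if they share an element. Their union then consists of at most $2k-1$ integers whose dilates lie in an arc of length $O(1/\nu(x))$. The covariance is at most the product of the $p_n$ over this union, and each union arises from $O(1)$ pairs of tuples. Thus
\[
\operatorname{Var}T_\cB(x)\ll\sum_{n\le x}p_n\ll\nu(x).
\]
Likewise, $|\cA\cap[1,x]|$ has mean $(1+o(1))\nu(x)$ and variance $O(\nu(x))$.

The series $\sum_\ell1/\nu(\ell^2)$ converges. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely
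\[
|\cA\cap[1,\ell^2]|\sim\nu(\ell^2),\qquad T_\cB(\ell^2)/\nu(\ell^2)\to\operatorname{vol}\cB,
\]
for all $k$ and all boxes with rational corners. If $\ell^2\le a_N<(\ell+1)^2$, it follows that
\begin{equation}\label{eq:count}
N\sim\nu(\ell^2)\sim\nu((\ell+1)^2)\sim\nu(a_N).
\end{equation}
Given any box $\cB$, take closed rational boxes $\cB^-$ (possibly empty) and $\cB^+$ with $\cB^-\subset\operatorname{int}\cB$ and $\overline{\cB}\subset\operatorname{int}\cB^+$. For large $N$ we have
\[
T_{\cB^-}(\ell^2)\le NR_k(\cB,N)\le T_{\cB^+}((\ell+1)^2).
\]
Hence $R_k(\cB,N)\to\operatorname{vol}\cB$. So for each admissible $\alpha$, almost surely all correlations are Poissonian. By Fubini's theorem, and since the quadratic irrationals are countable and badly approximable, (i) holds almost surely.

\paragraph*{Growth.} If $a_n\in I_j$, then $a_n\sim nG_j$ by \eqref{eq:count}. For large $n$ this gives $n\ge2^{j/2}$, and then $a_n\le2nG_j\le ng(n)$ by Lemma~\ref{lem:G}. This is (iii).

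\paragraph*{Energy.} Outside an event of probability at most $2G_j^22^{-j/2}$, we have
\begin{equation}\label{eq:sep}
\|m\cdot\theta_j\|\ge2^{-j/2}\qquad(0<|m|\le2M).
\end{equation}
Condition on such a $\theta_j$, and let $S(\beta)=\sum_{n\in\cA\cap I_j}e(n\beta)$. Summing geometric series and using $\sum_mc(m)=M^d\le G$, we get
\[
\Ex\,S(m\cdot\theta_j)=N_j\bigl(\mathbf 1_{m=0}+\eta\,c(m)\bigr)+O(2^{j/2})\qquad(|m|<M).
\]
Each of these sums has variance at most $2^j$. So, outside an event of probability at most $G_j2^{-j/3}$, all of them are within $2^{2j/3}$ of their means. Moreover $\eta\,c(m)N_j\ge2^jj^{-O(1)}$. Therefore almost surely, for all large $j$, \eqref{eq:sep} holds and
\[
|S(m\cdot\theta_j)|\ge\tfrac12\eta\,c(m)N_j\qquad(|m|<M).
\]

By \eqref{eq:sep}, these points $m\cdot\theta_j$ are $2^{-j/2}$-separated mod $1$. The large sieve inequality, applied to $S^2$, gives
\[
\sum_{|m|<M}|S(m\cdot\theta_j)|^4\ll2^jE(\cA\cap I_j).
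\]
The trapezoid rule overestimates the integral of the convex function $(1-t/M)^4$ over $[0,M]$, so $\sum_mc(m)^4\ge(2M/5)^d$. Using \eqref{eq:par} and $\log(7^4\cdot11)<10.2$, we conclude that
\[
\frac{E(\cA\cap I_j)}{N_j^3}\gg\eta^4\,\frac{(2M/5)^d}G\ge M^{-12}(7^4\cdot11)^{-d}\gg\exp\bigl(-22.2\sqrt{\log G_j}\bigr).
\]
If $a_N\in I_{j+1}$, then $A_N\supseteq\cA\cap I_j$, while $N\asymp N_j$ and $\log G_j\sim\log j\sim\log\log N$. This proves (ii), and the theorem. \qed

\begin{rem}\label{rem:growth}
The condition on $g$ is necessary, by a known obstruction (compare \cite[Remark 1.2]{RS}, \cite{Wa} and \cite[Theorem 1.6]{BCGW}). Suppose that $g$ is weakly increasing, that $\sum1/(ng(n))=\infty$, and that (iii) holds. Fix $L\in\N$. By Khintchine's theorem, for almost all $\alpha$ there are infinitely many $q$ with $\|q\alpha\|\le1/(L^3q\,g(Lq))$. For such a large $q$ and $N=Lq$, the points $a_1\alpha,\dots,a_N\alpha$ lie within $1/(LN)$ of $q^{-1}\Z$. The Cauchy--Schwarz inequality gives $R(2/L,N)\ge L-1$, so the pair correlations are almost never Poissonian.
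\end{rem}

\section{Analysing sets of large additive energy}\label{sec:energy}

The goal of this section is Lemma~\ref{lem:multiples}, which finds many integers whose first few multiples are frequent differences. All implied constants here are absolute.

We write $\HH$ for Shannon entropy, and $h_X(n)$ for the entropy of a sum of $n$ independent copies of $X$. For independent group-valued $U,V,W$ we have the Kaimanovich--Vershik inequality (see \cite[Appendix A]{GGMT})
\begin{equation}\label{eq:KV}
\HH(U+V+W)+\HH(V)\le\HH(U+V)+\HH(V+W).
\end{equation}
In particular, the increasing function $h_X$ is concave.

The next two lemmas adapt arguments of Raghavan \cite[Sections 3 and 4]{Ra}, which build on \cite{GGMT}. He uses a penalty term of small weight and obtains logarithmic growth of entropy. We use a constant weight, which gives weaker growth but keeps the density polynomial.

\begin{lem}\label{lem:entropy}
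Let $B$ be a finite non-empty subset of an abelian group, with $|B-B|\le e^\delta|B|$. There is a $B$-valued random variable $X$ such that $\HH(X)\ge\log|B|-100\delta$ and
\[
h_X(n)-h_X(1)\le100\,\delta\,n^{1/16}\qquad(n=1,2,4,8,\dots).
\]
\end{lem}

\begin{proof}
By compactness, there are independent $B$-valued $X,Y$ minimising
\[
\HH(X-Y)-0.51\bigl(\HH(X)+\HH(Y)\bigr).
\]
Put $Z=X-Y$ and $\delta_1=\HH(Z)-\frac12\HH(X)-\frac12\HH(Y)\ge0$. Comparison with two uniform variables gives
\[
\delta_1+0.01\bigl(\log|B|-\HH(X)\bigr)+0.01\bigl(\log|B|-\HH(Y)\bigr)\le\delta.
\]
Thus $\delta_1\le\delta$, and $\HH(X)$ is as large as claimed.

Take independent copies $X_i,Y_i$, and let $S=X_1+\dots+X_n$ and $S'=Y_1+\dots+Y_n$, where $n\ge2$. Then
\[
\HH(X_1\mid S)=\HH(X)-\bigl(h_X(n)-h_X(n-1)\bigr),
\]
and similarly for $Y$. Also
\[
\HH(X_1-Y_1\mid S,S')\le\HH(X_1-Y_1\mid S-S')=\HH(Z)-\bigl(h_Z(n)-h_Z(n-1)\bigr).
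\]
Conditionally on any value of $(S,S')$, the variables $X_1,Y_1$ are independent and $B$-valued. Averaging the minimality of $(X,Y)$ over these values yields
\[
h_Z(n)-h_Z(n-1)\le0.51\bigl(u(n)-u(n-1)\bigr),
\]
where $u(n)=h_X(n)+h_Y(n)-h_X(1)-h_Y(1)$. Hence $h_Z(n)\le\HH(Z)+0.51u(n)$ for all $n\geq1$.

By \eqref{eq:KV}, both $h_X(2n)+h_Y(n)$ and $h_Y(2n)+h_X(n)$ are at most $2h_Z(n)$. Adding these inequalities gives $u(2n)\le1.04u(n)+4\delta_1$. Since $u(1)=0$, we obtain $u(2^k)\le100\delta\cdot1.04^k\le100\delta\cdot2^{k/16}$.
\end{proof}

\begin{lem}\label{lem:poly}
Let $B$ be as in Lemma~\ref{lem:entropy}, with $\delta$ sufficiently large, and put $k=\lceil\delta^{4/3}\rceil$. There is $B_1\subseteq B$ with $|B_1|\ge\frac14e^{-200\delta}|B|$ such that $P=B_1-B_1$ satisfies $|mP|\le m^{3k}|P|$ for all $m\ge1$.
\end{lem}

\begin{proof}
Take $X$ from Lemma~\ref{lem:entropy}. Let $n\in[\delta^4,2\delta^4)$ be a power of two, and put $\Delta=100\delta n^{1/16}\ll\delta^{5/4}$. Let $W$ be the sum of $n$ copies of $X$ and a uniform element of $-B$, all independent of each other and of $X$. By \eqref{eq:KV} and concavity,
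\[
\HH(W)\le\log|B-B|+\Delta\le\log|B|+2\Delta,\qquad \HH(X+W)-\HH(W)\le\frac\Delta{n-1}\ll\delta^{-11/4}.
\]
The last entropy difference is the mean, over $x$ distributed as $X$, of the relative entropy of $x+W$ with respect to $X+W$. By the inequalities of Markov and Pinsker, there is $B_1\subseteq B$ with $\mathbb P(X\in B_1)\ge\frac12$ such that for $x\in B_1$ the laws of $x+W$ and $X+W$ are at total variation distance $O(\delta^{-11/8})$. The bound for $|B_1|$ follows from
\[
\HH(X)\le\log2+\tfrac12\log|B_1|+\tfrac12\log|B|.
\]
For $y\in(3k+1)P$, the laws of $y+W$ and $W$ are at distance $O(k\delta^{-11/8})$, which is at most $\frac14$ for large $\delta$.

Let $\omega$ be the law of $W$. The variable $-\log(|B|\,\omega(W))$ is non-negative and has mean at most $2\Delta$. Hence there is a set $\Omega$ with $\omega(\Omega)\ge\frac12$ and $|\Omega|\le e^{4\Delta}|B|$. We have $\omega(\Omega-y)\ge\frac14$ for $y\in(3k+1)P$, while the sum of $\omega(\Omega-y)$ over all $y$ is $|\Omega|$. Therefore
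\[
|(3k+1)P|\le4e^{4\Delta}|B|<2^k|P|.
\]

We finish with Chang's covering argument \cite{Ch}. Take a maximal set $\Xi\subseteq3P$ for which the $2^{|\Xi|}$ translates of $P$ by subset sums of $\Xi$ are pairwise disjoint. The last display gives $|\Xi|<k$. By maximality $3P\subseteq\langle\Xi\rangle+2P$, where $\langle\Xi\rangle$ is the set of combinations of $\Xi$ with coefficients $0,\pm1$. For $m\ge2$ it follows that $mP\subseteq(m-2)\langle\Xi\rangle+2P$. Hence $|mP|\le(2m)^k2^k|P|\le m^{3k}|P|$.
\end{proof}

We now lower the order of growth to $O(\delta)$, at the price of a factor $e^{\delta^2}$. The projection step follows an idea in Bilu's proof of Freiman's theorem \cite{Bi}.

\begin{lem}\label{lem:rank}
Let $p$ be prime and let $\delta$ be sufficiently large. Let $B\subset\Z/p\Z$ be non-empty, with $|B\pm B|\le e^\delta|B|$ and $|B|\le e^{-\delta^2}p$. Then there is $S\subseteq B$ with $|S|\ge e^{-O(\delta)}|B|$ and
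\[
|nS|\le e^{\delta^2}(4n+1)^{O(\delta)}|B|\qquad(n\ge1).
\]
\end{lem}

\begin{proof}
We use the following fact. If $\Lambda$ is a lattice and $Q$ a convex body in a space of dimension $D$, then $\Lambda\cap tQ$ is covered by at most $(2t+1)^D$ lattice translates of $\Lambda\cap Q$. To see this, take a maximal set of points $x\in\Lambda\cap tQ$ for which the bodies $x+\frac12Q$ are disjoint, and compare volumes.

Apply (C) to the set $P$ of Lemma~\ref{lem:poly}. We find that a translate of $B_1$ lies in a set $P_0=H+\phi(\Z^D\cap Q)$, with $D\le\delta^{3/2}$ and $|P_0|\le e^{\delta^{3/2}}|B|<p$. In particular $H=\{0\}$. Starting from $(\Lambda_0,Q_0,\phi_0)=(\Z^D,Q,\phi)$, we construct triples $(\Lambda_i,Q_i,\phi_i)$ of dimension $D-i$ such that
\begin{equation}\label{eq:proj}
P_0\subseteq\phi_i(\Lambda_i\cap Q_i),\qquad\phi_i(\Lambda_i\cap tQ_i)\subseteq\phi\bigl(\Z^D\cap(t+2i)Q\bigr)\quad(t>0).
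\end{equation}
By the covering fact, any such triple satisfies
\begin{equation}\label{eq:size}
|\phi_i(\Lambda_i\cap4Q_i)|\le(4D+9)^D|P_0|<e^{\delta^2}|B|\le p.
\end{equation}

Suppose that $\phi_i$ vanishes at a point $mz\in4Q_i$, where $z\in\Lambda_i$ is primitive and $m\ge1$. Then $\phi_i(z)=0$. Otherwise $p\mid m$, and $z,2z,\dots,pz$ would have $p$ distinct images, contrary to \eqref{eq:size}. Let $\Lambda_{i+1}$ and $Q_{i+1}$ be the images of $\Lambda_i$ and $Q_i$ in the quotient by $\R z$, and let $\phi_{i+1}$ be the induced map. Every point of $\Lambda_{i+1}\cap tQ_{i+1}$ lifts to a lattice point in $tQ_i+[-\frac12,\frac12]z\subseteq(t+2)Q_i$. So \eqref{eq:proj} persists.

The process stops at some $i\le D$, and then $\phi_i$ is injective on $\Lambda_i\cap2Q_i$. Our translate of $B_1$ lifts bijectively to a set $\tilde B\subseteq\Lambda_i\cap Q_i$, and
\[
|\tilde B+\tilde B|=|B_1+B_1|\le4e^{201\delta}|\tilde B|.
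\]
By (D), some $\tilde S\subseteq\tilde B$ of size at least $e^{-O(\delta)}|B|$ has differences spanning a space $V$ of dimension $O(\delta)$. A translate of $n\tilde S$ lies in $\Lambda_i\cap V\cap2nQ_i$. The covering fact in $V$, injectivity and \eqref{eq:size} give $|n\tilde S|\le(4n+1)^{\dim V}e^{\delta^2}|B|$. Take $S$ to be the corresponding subset of $B_1$.
\end{proof}

We apply this to the large spectrum of a set, rather than to the set itself.

\begin{lem}\label{lem:multiples}
There are absolute constants $C_1\geq1$ and $K_0\ge3$ with the following property. Let $K\ge K_0$, and let $A\subset\Z$ satisfy $|A|=N\ge\exp(C_1\log^2K)$ and $E(A)\ge N^3/K$. Then there are a positive integer $T\le K^{C_1}$ and a finite set $\mathcal D\subset\N$ such that
\[
|\mathcal D|\ge N\exp(-C_1\log^2K),\qquad\sum_{t=1}^Tr_A(tv)\ge KN\quad(v\in\mathcal D).
\]
\end{lem}

\begin{proof}
Let $p$ be a prime which is sufficiently large in terms of $A$ and $K$. Let $\bar r$ be the difference representation function of $A$ mod $p$, and put $f(\xi)=|\sum_{a\in A}e(a\xi/p)|^2$ for $\xi\in\Z/p\Z$. Then $f\le N^2$, $\sum f=pN$ and $\sum f^2\ge pN^3/K$. So the set $\Gamma=\{\xi:f(\xi)\ge N^2/(2K)\}$ satisfies
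\[
\frac p{2KN}\le|\Gamma|\le\frac{2Kp}N.
\]
This set has large energy, by an argument of Shkredov \cite{Sh}. For suitable unimodular $c_\xi$, H\"older's inequality gives
\[
\frac{|\Gamma|N}{\sqrt{2K}}\le\sum_{a\in A}\sum_{\xi\in\Gamma}c_\xi e(a\xi/p)\le N^{3/4}\bigl(pE(\Gamma)\bigr)^{1/4},
\]
whence $E(\Gamma)\ge|\Gamma|^3/(8K^3)$. Apply (B), and then Lemma~\ref{lem:rank} with $\delta\asymp\log K$. The size condition of that lemma holds if $C_1$ is large enough. We obtain $S\subseteq\Gamma$ and an absolute constant $C_2\geq1$ with
\[
|S|\ge K^{-C_2}\frac pN,\qquad|nS|\le(4nK+K)^{C_2\log K}\,\frac pN\quad(n\ge1).
\]

Put $T=\lceil12K^{C_2+2}\rceil$ and $n=T^3+1$. Define
\[
\chi(v)=\frac1{|S|}\sum_{\xi\in S}e(\xi v/p),\qquad \mathcal W=\Bigl\{v\in\Z/p\Z:\ |\chi(v)|\ge1-\frac1{2T^2}\Bigr\}.
\]
By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\sum_v|\chi(v)|^{2n}\ge\frac p{|nS|}\ge Ne^{-O(\log^2K)},\qquad\sum_{v\notin \mathcal W}|\chi(v)|^{2n}\le e^{-T}\frac p{|S|}\le e^{-T}K^{C_2}N.
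\]
If $K_0$ is large, it follows that $|\mathcal W|\ge Ne^{-O(\log^2K)}$.

Let $v\in \mathcal W$, and write $\chi(v)=|\chi(v)|e(\beta)$. Since $1-\cos tx\le t^2(1-\cos x)$ for integers $t$, the mean of $\cos(2\pi t(\xi v/p-\beta))$ over $\xi\in S$ is at least $\frac12$ for $|t|<T$. Hence the mean of $F_T(\xi v/p-\beta)$ over $S$ is at least $T/2$. As $\bar r$, $f$ and $F_T$ are non-negative,
\begin{align*}
\sum_{|t|<T}\bar r(tv)&\ge\sum_{|t|<T}\Bigl(1-\frac{|t|}T\Bigr)\bar r(tv)e(-t\beta)\\
&=\frac1p\sum_\xi f(\xi)F_T(\xi v/p-\beta)\ge\frac{N^2|S|T}{4Kp}\ge3KN.
\end{align*}
Since $\bar r$ is even and $\bar r(0)=N$, we get $\sum_{t=1}^T\bar r(tv)\ge KN$.

It remains to return to the integers. Let $v\in \mathcal W\setminus\{0\}$. For each $1\le t\le T$ with $\bar r(tv)>0$, let $u_t\in A-A$ represent $tv$; it is non-zero. As $p$ is large, the congruences $t'u_t\equiv tu_{t'}$ are equalities. So $u_t/t$ is a reduced fraction $b/q$, with $q\geq1$, independent of $t$. Then $q\mid t$ and $u_t=(t/q)b$, and hence
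\[
\sum_{t=1}^Tr_A(t|b|)\ge KN.
\]
Since $qv\equiv b\pmod p$ and $q\le T$, each value of $|b|$ arises from at most $2T$ residues $v$. These values form the required set $\mathcal D$, if $C_1$ is large enough.
\end{proof}

\section{Analysing the overlaps between different scales}\label{sec:scales}

Lemma~\ref{lem:multiples} leads to an approximation problem $\|v\alpha\|\le\psi(v)$ with $\sum\psi(v)=\infty$. As Duffin and Schaeffer showed, such divergence alone is not enough, because the same fractions can occur with many denominators. We show that little is lost when the denominators have few additive generators.

Say that rational numbers $y_1,\dots,y_m$ \emph{generate} a set $V$ if every $v\in V$ equals $\sum_ic_iy_i$ for some integers $|c_i|\le2$. The next lemma is a variant of a result of Shkredov and Yekhanin \cite{SY}.

\begin{lem}\label{lem:gen}
Let $A\subset\Z$ with $|A|=2^j$, and let $T\in\N$. The set of $v\in\N$ with $\sum_{t=1}^Tr_A(tv)\ge|A|$ is generated by at most $8T^2(j+1)$ rational numbers.
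\end{lem}

\begin{proof}
Let $P=\{u\in\N:r_A(u)\ge|A|/T\}$. Let $\Xi\subseteq P$ be maximal subject to having no non-trivial linear relation with integer coefficients in $[-2,2]$. For each $u\in P$, either $u$ or $2u$ is generated by $\Xi$. Each $v$ in question has a multiple $tv\in P$ with $t\le T$. So the numbers $\xi/t$, with $\xi\in\Xi$ and $1\le t\le2T$, generate all such $v$.

It remains to show that $|\Xi|<4Tk$, where $k=j+1$. Suppose not. Join two elements of $A$ by an edge labelled $\xi$ if they differ by $\xi\in\Xi$. This graph has at least $4k|A|$ edges, and hence a non-empty subgraph of minimum degree at least $4k$. Each label occurs at most twice at a vertex. So from a fixed vertex of the subgraph there are at least $(2k)^k$ walks of length $k$ with distinct labels. By the choice of $\Xi$, the endpoint of such a walk determines its set of signed labels. Therefore $|A|\ge(2k)^k/k!\ge2^k$, a contradiction.
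\end{proof}

\begin{lem}\label{lem:catlin}
There is an absolute constant $c_0>0$ such that, if $V\subset\N$ is generated by $m\ge2$ rational numbers and $\psi:\N\to[0,1]$, then
\[
\Sigma(\psi)\ge\frac{c_0}{\log m}\sum_{v\in V}\psi(v)-1.
\]
\end{lem}

\begin{proof}
Put $H=25^m$, so that $|V|^2\le H$. Join distinct $v,v'\in V$ if $\max\{v,v'\}\le H\gcd(v,v')$. For $v$ in a connected component $\mathcal C$ of this graph, put $v^*=v/\gcd(\mathcal C)$. We claim that
\begin{equation}\label{eq:height}
v^*\le2m(4mH)^m=e^{O(m^2)}.
\end{equation}
Write $v=\mathbf c_v\cdot\mathbf y$, where $\mathbf y$ is the vector of generators and $\mathbf c_v\in\Z^m$ has $|\mathbf c_v|\le2$. To each edge of $\mathcal C$, with $v/v'=a/b$ in lowest terms, associate the equation
\[
(b\,\mathbf c_v-a\,\mathbf c_{v'})\cdot\mathbf z=0\qquad(\mathbf z\in\mathbb Q^m).
\]
The coefficients are integers of size at most $4H$. By Cramer's rule, the solution space of this system is spanned by integer vectors of norm at most $(4mH)^m$. Since $\mathbf y$ is a solution, one of these vectors $\mathbf z$ makes $(\mathbf c_v\cdot\mathbf z)_{v\in\mathcal C}$ non-zero. By connectedness, this integer vector is proportional to the primitive vector $(v^*)_{v\in\mathcal C}$. It is therefore a non-zero integer multiple of it, which proves \eqref{eq:height}.

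Let $\mathcal F_v=\{b/v:1\le b\le v,\ \gcd(b,v^*)=1\}$. By \eqref{eq:height} and the bound $\varphi(n)/n\gg1/\log\log(n+2)$,
\[
|\mathcal F_v|/v=\varphi(v^*)/v^*\ge c_0/\log m.
\]
Within one component the sets $\mathcal F_v$ are disjoint, because multiplying an element of $\mathcal F_v$ by $\gcd(\mathcal C)$ gives a fraction with reduced denominator $v^*$. For $v,v'$ in different components,
\[
|\mathcal F_v\cap\mathcal F_{v'}|\,\min\Bigl\{\frac{\psi(v)}v,\frac{\psi(v')}{v'}\Bigr\}\le\frac{\gcd(v,v')}{\max\{v,v'\}}\le\frac1H.
\]
Now $\Sigma(\psi)$ is the sum, over rational $x\in(0,1]$, of $\sup\{\psi(v)/v:vx\in\Z\}$. For non-negative numbers $t_i$ we have $\max_it_i\ge\sum_it_i-\sum_{i<i'}\min\{t_i,t_{i'}\}$. Applying this for each $x$ to the $v$ with $x\in\mathcal F_v$, we get
\[
\Sigma(\psi)\ge\sum_{v\in V}|\mathcal F_v|\frac{\psi(v)}v-\frac{|V|^2}H,
\]
and the lemma follows.
\end{proof}

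\section{Proof of Theorem \ref{thm2}}\label{sec:pf2}

Take $C=8C_1$, and assume \eqref{eq:div}. Fix an integer $L\ge K_0$, and put
\[
K_j=\max\{L,\ 2^{3j}/E(A_{2^j})\}.
\]
For $2^{j-1}<N\le2^j$ we have $K_j\le8LN^3/E(A_N)$, and so
\[
\log^2K_j\le2\log^2(N^3/E(A_N))+O_L(1).
\]
Let $\mathcal J$ be the set of $j$ with $K_j\le j$ and $2^j\ge\exp(C_1\log^2j)$. The sum of $\exp(-4C_1\log^2K_j)$ over $j\notin\mathcal J$ converges. Hence \eqref{eq:div} implies
\begin{equation}\label{eq:div2}
\limsup_{J\to\infty}\frac1{\log J}\sum_{j\in\mathcal J,\ j\le J}\exp(-4C_1\log^2K_j)=\infty.
\end{equation}

For $j\in\mathcal J$, apply Lemma~\ref{lem:multiples} to $A_{2^j}$ and $K_j$, obtaining $T_j$ and $\mathcal D_j$. Define
\[
\psi_j=\frac1{LT_j2^j},\qquad\psi(v)=\max\{\psi_j:\ j\in\mathcal J,\ v\in\mathcal D_j\},
\]
with $\psi(v)=0$ if there is no such $j$. The maximum exists because $\psi_j\to0$. For fixed $v$ and $T$, the numbers $\psi_j$ with $v\in\mathcal D_j$ and $T_j=T$ are distinct terms of a geometric progression of ratio $\frac12$, so their sum is at most $2\psi(v)$. Consequently
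\[
\sum_{j:\,v\in\mathcal D_j}\psi_jT_j^{-2}\le4\psi(v).
\]
Let $V_J$ be the union of the $\mathcal D_j$ with $j\in\mathcal J$ and $j\le J$. Summing over $v\in V_J$ gives
\[
\sum_{v\in V_J}\psi(v)\ge\frac1{4L}\sum_{j\in\mathcal J,\ j\le J}\frac{|\mathcal D_j|}{2^jT_j^3}\ge\frac1{4L}\sum_{j\in\mathcal J,\ j\le J}\exp(-4C_1\log^2K_j).
\]
Since $T_j\le j^{C_1}$, Lemma~\ref{lem:gen} shows that $V_J$ is generated by $J^{O(1)}$ rational numbers. By Lemma~\ref{lem:catlin} and \eqref{eq:div2}, we have $\Sigma(\psi)=\infty$.

Each $\mathcal D_j$ is finite. So by (E), for almost all $\alpha$ there are infinitely many $j\in\mathcal J$ for which some $v\in\mathcal D_j$ satisfies $\|v\alpha\|\le\psi_j$. For such $j$ and $v$ we have $\|tv\alpha\|\le1/(L2^j)$ for all $1\le t\le T_j$, and hence
\[
R(1/L,2^j)\ge2^{-j}\sum_{t=1}^{T_j}r_{A_{2^j}}(tv)\ge K_j\ge L.
\]
We intersect these sets of full measure over all $L$. Since $R(s,N)$ is increasing in $s$, it follows that for almost all $\alpha$ we have $\limsup_NR(s,N)=\infty$ for every $s>0$.

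Finally, suppose that $E(A_N)\gg N^3\exp(-c\sqrt{\log\log N})$ on a set of positive upper logarithmic density, with $c=(2C)^{-1/2}$. Then the sum in \eqref{eq:div} is at least $(\log X)^{1/2-o(1)}$ along a sequence $X\to\infty$. So \eqref{eq:div} holds, which completes the proof. \qed

\end{document}
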